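\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Universal quadratic forms and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using only the pigeonhole principle, the parallelogram law and Euclid's factorial trick, we prove the theorem of Blomer and Kala that for each $M$, infinitely many real quadratic fields have no universal quadratic form in $M$ variables.
\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, four squares are enough to represent every positive integer. Over $\Q(\sqrt5)$ three squares are enough for every totally positive integer, as Maa{\ss} \cite{Ma} discovered. In general, a totally positive integral quadratic form over a totally real field is called \emph{universal} if all totally positive integers of the field occur among its values. It is called \emph{classical} if its cross coefficients are divisible by $2$.

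A large discriminant does not by itself force such forms to be long: Kim \cite{Ki} constructed a universal form in eight variables over $\Q(\sqrt{n^2-1})$ whenever $n^2-1$ is squarefree. Nevertheless, no fixed number of variables suffices for all real quadratic fields. Blomer and Kala \cite{BK} proved this for classical forms by combining an escalation argument with continued fractions and a squarefree sieve, and Kala \cite{Ka} removed the condition on the cross coefficients. The purpose of this note is to give a short and self-contained proof of both results.

\begin{theorem}\label{thm1}
Let $M$ be a positive integer. Over infinitely many real quadratic fields there is no universal quadratic form in $M$ variables, classical or not. In fact, one can take the fields $\Q\bigl(\sqrt{(N!)^2+1}\bigr)$ with $N\geq 4^{2M+1}$.
\end{theorem}

The simplest earlier proofs that we know follow a method of Yatsyna \cite{Ya1}, developed further by Kala and Tinkov\'a \cite{KT}. One finds a totally positive element $\delta$ of the codifferent and many totally positive integers $\alpha$ with $\operatorname{Tr}(\delta\alpha)=1$. One then passes from a universal form $Q$ to the $\Z$-lattice with the form $\operatorname{Tr}(\delta Q)$ and bounds the number of its minimal vectors, by orthogonality if $Q$ is classical and by the theory of root lattices if it is not. Finally, a separate result has to supply infinitely many suitable fields. In the recent paper \cite{Ya2}, which treats every degree, they come from Dirichlet's theorem and the ramification of cyclotomic fields.

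Our argument needs no codifferent, no auxiliary lattice, no Cauchy--Schwarz inequality, and no theorem on primes or on squarefree values. It rests on one observation: if two distinct numbers are represented by vectors that are congruent modulo $2$, then their average is a sum of two totally positive integers. A unit of norm $-1$ produces a long arithmetic progression in which no average splits in this way, and Euclid's trick produces the fields.

Two of the ideas are borrowed. The use of a unit of norm $-1$ comes from \cite{Ya1}, and our progression consists of elements of trace one in the sense above. Halving the sum and the difference of congruent vectors is the classical device, going back to Minkowski and Voronoi \cite{Vo}, for showing that a lattice of rank $r$ has at most $2^r-1$ pairs of minimal vectors.

The price of the simplification is quantitative. Our lower bound for the number of variables is logarithmic in the discriminant, whereas the trace method gives a power of it, even for almost all real quadratic fields \cite{KYZ}. On the other hand, the argument carries over to higher degree without any hypothesis on the codifferent. This is shown in the final section, which is not needed for Theorem \ref{thm1}.

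\section{Generalities}

Let $K$ be a totally real field of degree $d$, let $\OK$ be its ring of integers, and let $\OK^+$ be the set of totally positive elements of $\OK$. For Theorem \ref{thm1} only the case $d=2$ matters. A \emph{form} in $M$ variables will always be a polynomial $Q=\sum_{1\leq i\leq j\leq M}a_{ij}X_iX_j$ with $a_{ij}\in\OK$ such that $Q(v)\in\OK^+$ for all nonzero $v\in\OK^M$. The cross coefficients need not be even.

\begin{lemma}\label{average}
Suppose that $K$ has a universal form in $M$ variables. Then every set of more than $2^{dM}$ elements of $\OK^+$ contains two whose average equals $\beta+\gamma$ for some $\beta,\gamma\in\OK^+$.
\end{lemma}

\begin{proof}
Let $Q$ be the form, and choose a representing vector for each element of the set. Since $\OK^M\cong\Z^{dM}$ has $2^{dM}$ classes modulo $2$, two of these vectors, say $v$ and $w$, are congruent modulo $2$. Hence
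$$x=\frac{v+w}{2}\quad\text{and}\quad y=\frac{v-w}{2}$$
lie in $\OK^M$. Neither is zero, because $Q(v)\neq Q(w)$. Thus $Q(x),Q(y)\in\OK^+$, and the parallelogram law gives
\[
\frac{Q(v)+Q(w)}{2}=Q(x)+Q(y).\qedhere
\]
\end{proof}

\section{Units of negative norm}

Now let $K=\Q(\sqrt D)$ with $D>1$ squarefree, and write $\alpha'$ for the conjugate of $\alpha\in K$. We have $\OK=\Z+\Z\omega$, where $\omega=(1+\sqrt D)/2$ if $D\equiv1\pmod 4$ and $\omega=\sqrt D$ otherwise. In both cases $\omega'<0$ and $\omega>\sqrt D/2$.

\begin{prop}\label{unit}
If $D>4^{2M+1}$ and $K$ contains a unit $\varepsilon$ with $\varepsilon>0>\varepsilon'$, then $K$ has no universal form in $M$ variables.
\end{prop}

\begin{proof}
Since $\omega'<0$ and $\omega>4^M$, the $4^M+1$ numbers
$$\varepsilon(\omega-k),\qquad k=0,1,\dots,4^M,$$
are totally positive. Suppose that there is a universal form in $M$ variables. Applying Lemma \ref{average} to these numbers and dividing by $\varepsilon$, we obtain integers $j,k$ and $\beta,\gamma\in\OK^+$ with
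\begin{equation}\label{split}
\omega-\frac{j+k}{2}=\frac{\beta}{\varepsilon}+\frac{\gamma}{\varepsilon}.
\end{equation}
Each summand on the right is an element $a+b\omega$ of $\OK$ with $a+b\omega>0>a+b\omega'$, which forces $b\geq1$. Comparing the coefficients of $\omega$ in \eqref{split} gives $1\geq2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $N\geq4^{2M+1}$, put $n=N!$, and write $n^2+1=Dt^2$ with positive integers $D,t$ and $D$ squarefree. Then $D>1$, because $n^2+1$ is not a square. As $D$ is coprime to $N!$, it follows that $D>N$. The positive number $\varepsilon=n+t\sqrt D$ satisfies $\varepsilon\varepsilon'=-1$, so Proposition \ref{unit} applies to $\Q(\sqrt D)=\Q(\sqrt{n^2+1})$. Since $D>N$ and $N$ can be taken arbitrarily large, infinitely many distinct fields arise.
\end{proof}

\section{Fields of higher degree}

We close with a second application of Lemma \ref{average}. Call $K$ \emph{primitive} if its only subfields are $\Q$ and $K$; this is automatic in prime degree. The following finiteness statement is due to Yatsyna \cite{Ya1} for monogenic fields. Oller \cite{Ol} obtained it, with strong quantitative bounds, for cubic fields and for fields whose codifferent has a totally positive generator. None of these additional assumptions is necessary. In place of $\omega$ we use an irrational integer that is as small as possible, a choice in the spirit of Siegel \cite{Si}.

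\begin{prop}
Let $d\geq2$ and $M\geq1$. Among the primitive totally real fields of degree $d$ with units of all signatures, only finitely many have a universal form in $M$ variables.
\end{prop}

\begin{proof}
For a totally real algebraic integer $\alpha$, let $s(\alpha)$ be the difference between its largest and its smallest conjugate. Up to translation by $\Z$, only finitely many such $\alpha$ of degree at most $d$ satisfy a given bound $s(\alpha)\leq S$. Indeed, after a translation all conjugates lie in $[0,S+1]$, and this bounds the coefficients of the minimal polynomial.

Let $K$ be one of the fields in question that has a universal form in $M$ variables. By the previous paragraph we can choose $\theta\in\OK\setminus\Z$ with $s(\theta)$ minimal. Since $K=\Q(\theta)$, it suffices to show that
$$s(\theta)\leq(d-1)(2^{dM}+1).$$

Suppose not, and number the embeddings of $K$ so that $\sigma_1(\theta)\leq\dots\leq\sigma_d(\theta)$. Then for some $r$ there are more than $2^{dM}$ integers $k$ with $\sigma_r(\theta)<k<\sigma_{r+1}(\theta)$. Take a unit $\varepsilon$ with $\sigma_i(\varepsilon)<0$ exactly for $i\leq r$. The numbers $\varepsilon(\theta-k)$ are totally positive, so Lemma \ref{average} gives, after division by $\varepsilon$,
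$$\theta-m=\xi+\eta,$$
where $m\in\Q$ and $\xi,\eta\in\OK$ have the same signature as $\varepsilon$. In particular $\xi\notin\Z$, and $s(\xi)=\sigma_l(\xi)-\sigma_i(\xi)$ for some $i\leq r<l$. Since $\sigma_l(\eta)>0>\sigma_i(\eta)$, we find
$$s(\xi)<\sigma_l(\xi+\eta)-\sigma_i(\xi+\eta)=\sigma_l(\theta)-\sigma_i(\theta)\leq s(\theta),$$
contrary to the choice of $\theta$.
\end{proof}

\begin{thebibliography}{KYZ}

\bibitem[BK]{BK} V. Blomer, V. Kala, \emph{Number fields without $n$-ary universal quadratic forms}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 239--252.

\bibitem[Ka]{Ka} V. Kala, \emph{Universal quadratic forms and elements of small norm in real quadratic fields}, Bull. Aust. Math. Soc. \textbf{94} (2016), 7--14.

\bibitem[KT]{KT} V. Kala, M. Tinkov\'a, \emph{Universal quadratic forms, small norms and traces in families of number fields}, Int. Math. Res. Not. IMRN (2023), no.~9, 7541--7577.

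\bibitem[KYZ]{KYZ} V. Kala, P. Yatsyna, B. \.Zmija, \emph{Real quadratic fields with a universal quadratic form of given rank have density zero}, arXiv:2302.12080.

\bibitem[Ki]{Ki} B. M. Kim, \emph{Universal octonary diagonal forms over some real quadratic fields}, Comment. Math. Helv. \textbf{75} (2000), 410--414.

\bibitem[Ma]{Ma} H. Maa{\ss}, \emph{\"Uber die Darstellung total positiver Zahlen des K\"orpers $R(\sqrt5)$ als Summe von drei Quadraten}, Abh. Math. Sem. Univ. Hamburg \textbf{14} (1941), 185--191.

\bibitem[Ol]{Ol} M. Oller, \emph{Lower bounds on ranks of universal quadratic forms through geometry-of-numbers}, arXiv:2611.17965.

\bibitem[Si]{Si} C. L. Siegel, \emph{Sums of $m$-th powers of algebraic integers}, Ann. of Math. (2) \textbf{46} (1945), 313--339.

\bibitem[Vo]{Vo} G. Voronoi, \emph{Nouvelles applications des param\`etres continus \`a la th\'eorie des formes quadratiques. Premier m\'emoire}, J. Reine Angew. Math. \textbf{133} (1908), 97--178.

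\bibitem[Ya1]{Ya1} P. Yatsyna, \emph{A lower bound for the rank of a universal quadratic form with integer coefficients in a totally real number field}, Comment. Math. Helv. \textbf{94} (2019), 221--239.

\bibitem[Ya2]{Ya2} P. Yatsyna, \emph{Universal quadratic forms have unbounded rank in every degree}, arXiv:2611.39917.

\end{thebibliography}

\end{document}
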